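\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\Hdim{\operatorname{dim_{H}}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\Vcal{\mathcal{V}}
\def\Fcal{\mathcal{F}}
\def\Pcal{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{bdconj}{Conjecture}
\newtheorem*{subsp}{Subspace Theorem}
\theoremstyle{remark}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title[$b$-adic approximation on rotated Cantor sets]{Metric $b$-adic approximation\\ on rotated middle-third Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the middle-third Cantor set, let $\kappa$ be its dimension, and let $\Vcal_b(v)$ be the set of numbers whose exponent of approximation by $b$-adic rationals is at least $v$. For $b$ coprime to three, Bugeaud and Durand conjectured that $\Vcal_b(v)\cap K$ has Hausdorff dimension $1/(v+1)+\kappa-1$ whenever this value is nonnegative. We prove this formula, in the whole conjectured range, when the origin is moved to a typical point of $K$. We also prove that the sum $\Vcal_b(v)+K$ has dimension $\min\{1,\kappa+1/(v+1)\}$. Both dimensions are in fact determined for every base $b$. The results follow from the asymptotic value of the entropy of a block of $b$-ary digits of a random point of $K$, which we obtain by combining a sharp entropy inequality with the Subspace Theorem. The conjecture for the unrotated set is not settled here.
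\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In their study of Mahler's problem~\cite{Mahler} on rational approximation to the points of the Cantor set, Bugeaud and Durand~\cite[Conjecture~2]{BD} made the following prediction.

\begin{bdconj}
If $b$ is not a power of three, then $\Vcal_b(v)\cap K$ is empty for $v>\kappa/(1-\kappa)$, while for $0\leq v\leq\kappa/(1-\kappa)$,
\begin{equation}\label{eq:conj}
\Hdim(\Vcal_b(v)\cap K)=\frac{1}{v+1}+\kappa-1.
\end{equation}
\end{bdconj}

Here, $K$ is the middle-third Cantor set, regarded as a subset of the circle $\T=\R/\Z$, and $\kappa=\log 2/\log 3$ is its Hausdorff dimension. Given an integer $b\geq 2$ and an irrational $\xi\in\T$, the exponent $v_b(\xi)$ is the supremum of the reals $v$ such that $\|b^n\xi\|<b^{-vn}$ for infinitely many $n\geq 1$, where $\|\cdot\|$ is the distance to $\Z$. One puts $v_b(\xi)=0$ for rational $\xi$, and
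\[
\Vcal_b(v)=\{\xi\in\T \:|\: v_b(\xi)\geq v\}.
\]
This set has dimension $1/(v+1)$, so~\eqref{eq:conj} says that the codimensions add.

The case $b=3$ was solved by Levesley, Salp and Velani~\cite{LSV}, who found the dimension $\kappa/(v+1)$. For the approximation by arbitrary rationals, B\'enard, He and Zhang~\cite{BHZ} established Khintchine's theorem for the natural probability measure $\chi$ on $K$, and He and Liao~\cite{HL} obtained the analog of~\eqref{eq:conj} for irrationality exponents sufficiently close to two. The case $b=2$ is of a different nature, since there is no set of denominators to average over. Following work initiated by Allen, Chow and Yu~\cite{ACY}, Chow and Yu~\cite{CY} recently proved Velani's conjectured zero-one law for dyadic approximation with respect to $\chi$. That law is decided by the events $\|2^n\xi\|<r$ with $r$ around $1/n$, whereas~\eqref{eq:conj} involves exponentially small values of $r$.

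As evidence for their conjecture, Bugeaud and Durand rotated the Cantor set. They showed in~\cite[Theorem~2]{BD} that, for Lebesgue almost every angle $\alpha$, the set $\Vcal_b(v)\cap(\alpha+K)$ obeys the upper bound in~\eqref{eq:conj}, and is empty for $v>\kappa/(1-\kappa)$. However, this holds for $b=3$ as well, so it does not reflect any independence between the bases. We consider instead the rotated copies of $K$ that still contain the origin. Since $K=-K$, these correspond to the angles $\alpha\in K$, and the natural measure on them is $\chi$. Throughout the paper, we write
\[
b=3^a c\quad\text{with $c$ coprime to three},\qquad\text{and}\qquad \gamma=\frac{\log 3^a}{\log b}\in[0,1].
\]

\begin{thm}\label{thm:slice}
Let $b\geq 2$ be an integer. The following holds for $\chi$-almost every $\alpha\in K$:
\begin{enumerate}
\item if $b$ is coprime to three, then for every $v\in[0,\kappa/(1-\kappa)]$,
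\[
\Hdim(\Vcal_b(v)\cap(\alpha+K))=\frac{1}{v+1}+\kappa-1,
\]
and for larger $v$ the intersection is empty or of dimension zero;
\item if $b$ is a multiple of three, then for every $v\geq 0$,
\[
\Hdim(\Vcal_b(v)\cap(\alpha+K))=\max\left\{\frac{1}{v+1}+\kappa-1,\ \frac{\gamma\kappa}{v+1}\right\}.
\]
\end{enumerate}
\end{thm}

Thus, a typical angle in $K$ gives the formula of~\cite{LSV} for $b=3$, and the conjectured formula~\eqref{eq:conj}, in its entire range, for $b=2$. For a base such as six, there is a phase transition at $v=(1-\gamma)\kappa/(1-\kappa)$, of the kind predicted in~\cite[Conjecture~1]{BD} for the irrationality exponent.

Our second result involves no random parameter. The angles $\alpha\in\T$ for which $\alpha+K$ meets $\Vcal_b(v)$ form the sumset $\Vcal_b(v)+K$. The next theorem therefore gives the exact size of the exceptional sets in the emptiness statement of~\cite[Theorem~2]{BD}.

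\begin{thm}\label{thm:sum}
For every integer $b\geq 2$ and every real $v\geq 0$,
\[
\Hdim(\Vcal_b(v)+K)=\min\left\{1,\ \kappa+\frac{1-\gamma\kappa}{v+1}\right\}.
\]
In particular, when $b$ is coprime to three, this is $\min\{1,\Hdim\Vcal_b(v)+\Hdim K\}$.
\end{thm}

Theorem~\ref{thm:sum} is related to~\eqref{eq:conj} as Furstenberg's sumset conjecture, proved in~\cite{PS,HS}, is related to his intersection conjecture, proved in~\cite{Shmerkin,Wu}. Those works exploit the simultaneous branching of two invariant sets at all scales. Here, the $b$-ary digits are free up to a position $n$ and are then frozen up to the position $(v+1)n$, so one has to understand how the first $n$ scales affect the following ones.

We do so by computing the entropy of a block of digits. Suppose that $b$ is coprime to three. Theorem~\ref{thm:entropy} below shows that the $b$-ary digits in positions $n+1,\ldots,n+m$ of a $\chi$-distributed point have entropy
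\begin{equation}\label{eq:block}
\min\{m,\kappa(n+m)\}\log b+o(n+m).
\end{equation}
This is the largest value that the dimension of $K$ allows. For $m=vn$, the two terms of the minimum coincide precisely at the conjectured threshold $v=\kappa/(1-\kappa)$.

The proof of~\eqref{eq:block} has two steps. First, we cut the ternary expansion into a bounded number of long blocks. We show that the entropy essentially does not increase if each block is replaced by a uniformly distributed block with probability $\kappa$, and by zeros otherwise. This replaces $K$ by generalized arithmetic progressions of bounded rank, with no loss in the exponent. Second, we control these progressions by the Subspace Theorem.

The first step borrows from information theory. The underlying one-digit inequality is due to Gu and Polyanskiy~\cite{GP}. The comparison of a noise with random erasures appears in the work of Samorodnitsky~\cite{Sam} and of Polyanskiy and Wu~\cite{PW}, and H\k{a}z\l{}a, Samorodnitsky and Sberlo~\cite{HSS} used such comparisons to study linear codes. The second step follows a pattern that is familiar from the work of Corvaja and Zannier, see for instance~\cite{BCZ}.

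Section~\ref{sec:general} contains the statements on digit blocks. We apply them to Theorem~\ref{thm:slice} in Section~\ref{sec:slice}, and to Theorem~\ref{thm:sum} in Section~\ref{sec:sum}. Section~\ref{sec:remarks} discusses what remains open. The proofs of the general statements occupy Sections~\ref{sec:proofs} and~\ref{sec:comparison}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Digit blocks of a random point of the Cantor set: general results}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations and recalls}

From now on, $\log$ is the logarithm to base three, and $\ln$ is the natural logarithm. The Shannon entropy $H$ and the mutual information $I$ are also taken to base three. The base $b$ is fixed, and implied constants may depend on it.

Let $X_1,X_2,\ldots$ be independent and uniform on $\{0,2\}$, so that $X=\sum_j X_j3^{-j}$ has law $\chi$. A \emph{word} is a finite sequence of symbols from $\{0,2\}$. The \emph{cylinder} $K_\omega$ consists of the points of $K$ whose expansion begins with the word $\omega$. For $M\geq 0$, we let $A_M$ be a random \emph{Cantor integer}, that is, a sum $\sum_{k<M}\epsilon_k3^k$ whose digits $\epsilon_0,\epsilon_1,\ldots$ are independent and uniform on $\{0,2\}$.

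For $y\in\T$ and an integer $\ell\geq 0$, let $[y]_\ell$ be the list of the first $\ell$ ternary digits of $y$, or equivalently the arc $[i3^{-\ell},(i+1)3^{-\ell})$ that contains $y$. For a random point $Y$ of the circle, put $H_\ell(Y)=H([Y]_\ell)$. This quantity changes by $O(1)$ when $Y$ is translated by a constant or perturbed by $O(3^{-\ell})$.

With integers $n,\ell\geq 0$, we always associate the three numbers
\begin{equation}\label{eq:param}
N=\lfloor n\log b\rfloor+\ell,\qquad \theta=b^n3^{-N},\qquad h=\min\{\ell,\kappa(N-an)\}.
\end{equation}
Note that $3^{-\ell}\leq\theta<3^{1-\ell}$ and $N-an=\lfloor n\log c\rfloor+\ell$. For $0\leq k\leq N$, we have
\begin{equation}\label{eq:decomp}
b^nX=b^n\sum_{j\leq k}X_j3^{-j}+\theta\sum_{k<j\leq N}X_j3^{N-j}+\theta X'\qquad\text{with}\quad 0\leq X'\leq 1.
\end{equation}
The second sum is distributed as $A_{N-k}$. When $k=an$, the first term is an integer. Consequently,
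\begin{equation}\label{eq:values}
\#\{[b^n\xi]_\ell \:|\: \xi\in K\}=O(3^h).
\end{equation}

Our only arithmetic tool is the following case of Schlickewei's extension of Schmidt's theorem, see~\cite{Schl} or~\cite[Chapter~7]{BG}. The $p$-adic absolute values are normalized by $|p|_p=1/p$, and $|\mathbf{x}|$ is the maximum norm.

\begin{subsp}
Let $d\geq 2$, let $\eps>0$, and let $\Pcal$ consist of the symbol $\infty$ and finitely many primes. For each $p\in\Pcal$, let $\Lambda_{1,p},\ldots,\Lambda_{d,p}$ be linearly independent linear forms in $d$ variables with rational coefficients. Then the nonzero vectors $\mathbf{x}\in\Z^d$ such that
\[
\prod_{p\in\Pcal}\prod_{i=1}^d|\Lambda_{i,p}(\mathbf{x})|_p\leq|\mathbf{x}|^{-\eps}
\]
lie in finitely many proper subspaces of $\Q^d$.
\end{subsp}

\subsection{The entropy of a block}

The following result is the core of the paper. It is proved in Section~\ref{subsec:proofentropy}.

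\begin{thm}\label{thm:entropy}
As $N\to\infty$, uniformly in $n,\ell\geq 0$ and in $an\leq k\leq N$,
\[
H_\ell(b^nX \:|\: X_1,\ldots,X_k)=\min\{\ell,\kappa(N-k)\}+o(N).
\]
In particular, $H_\ell(b^nX)=h+o(N)$.
\end{thm}

The last assertion is the case $k=an$, because $b^nX$ modulo one does not depend on $X_1,\ldots,X_{an}$. Taking $a=0$ and $\ell=\lfloor m\log b\rfloor$ gives~\eqref{eq:block}. In Section~\ref{subsec:proofpointwise}, we turn this estimate in mean into a pointwise one, valid at all scales simultaneously.

\begin{thm}\label{thm:pointwise}
For $\chi$-almost every $\alpha$,
\[
\chi\bigl(\{\xi \:|\: \|b^n(\xi-\alpha)\|\leq r\}\bigr)=\max\{r,(rc^{-n})^\kappa\}\,(b^n/r)^{o(1)}
\]
as $b^n/r\to\infty$ with $n\geq 0$ and $0<r\leq 1$.
\end{thm}

\subsection{Comparison with arithmetic progressions}

Given integers $J,L\geq 1$, let $U_0,\ldots,U_{J-1}$ be independent and uniform on $\{0,\ldots,3^L-1\}$. For $S\subseteq\{0,\ldots,J-1\}$, put
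\[
U_S=\sum_{j\in S}U_j3^{jL}\qquad\text{and}\qquad \pi(S)=\kappa^{\#S}(1-\kappa)^{J-\#S}.
\]

\begin{thm}\label{thm:comparison}
Let $\Gamma$ be a finite abelian group, let $g\in\Gamma$, and let $Y$ be a random element of $\Gamma$, independent of $A_{JL}$ and of the variables $U_j$. Then
\[
H(Y+A_{JL}\,g)\geq\sum_S\pi(S)\,H(Y+U_S\,g)-2J.
\]
\end{thm}

The weight $\kappa$ cannot be increased, since $H(A_{JL})=\kappa JL=\sum_S\pi(S)H(U_S)$. This is the reason why our results cover the whole range of exponents. Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}, independently of the rest of the paper. We refer to~\cite{Oberlin,OO} for earlier lower bounds on the sum of $K$ and an arbitrary set.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the typical angles}\label{sec:slice}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we establish Theorem~\ref{thm:slice}. The symmetry $\xi\mapsto-\xi$ preserves $\chi$, so we may replace $\alpha+K$ by $K-\alpha$. Define
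\begin{gather*}
E(\alpha,v)=\{\xi\in K \:|\: v_b(\xi-\alpha)\geq v\},\\
F_n(\alpha,w)=\{\xi\in K \:|\: \|b^n(\xi-\alpha)\|\leq b^{-wn}\},\\
D(v)=\max\left\{\kappa-\frac{v}{v+1},\ \frac{\gamma\kappa}{v+1}\right\}.
\end{gather*}
The function $D$ is continuous and nonnegative. It vanishes exactly when $a=0$ and $v\geq\kappa/(1-\kappa)$. The case $v=0$ is trivial, and we have three things to prove for almost every $\alpha$ and all $v>0$: the dimension of $E(\alpha,v)$ is at most $D(v)$; equality holds when $D(v)>0$; and $E(\alpha,\kappa/(1-\kappa))$ is nonempty.

\subsection{The upper bound}

Let $\alpha$ satisfy the conclusion of Theorem~\ref{thm:pointwise}, let $0<w<v$, and put $\rho=b^{-(w+1)n}$. Consider a maximal $\rho$-separated subset of $F_n(\alpha,w)$. The open arcs of radius $\rho/2$ centered at its points are disjoint, each has $\chi$-measure at least a constant times $\rho^\kappa$, and their points $\xi$ satisfy $\|b^n(\xi-\alpha)\|\leq 2b^{-wn}$. Hence, $F_n(\alpha,w)$ is covered by at most
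\[
\rho^{-\kappa+o(1)}\max\{b^{-wn},(b^{-wn}c^{-n})^\kappa\}=\rho^{-D(w)+o(1)}
\]
arcs of radius $\rho$. Every point of $E(\alpha,v)$ lies in infinitely many sets $F_n(\alpha,w)$. It follows that $\Hdim E(\alpha,v)\leq D(w)$, and we let $w$ tend to $v$.

\subsection{The lower bound}\label{subsec:lower}

Fix $w>0$ and $s$ with $0<s<D(w)$, and note that $s<\kappa$. For each $n$, choose
\[
\ell=\lceil wn\log b\rceil+2,
\]
and let $N$ be given by~\eqref{eq:param}.

\begin{df}
Let $k\geq 1$. The integer $n$ is \emph{$k$-admissible} for $\alpha$ if $N\geq k$ and if, for every word $\omega$ of length $k$, there is a probability measure $\nu_\omega$ on the words of length $N$ extending $\omega$ with the following properties:
\begin{enumerate}
\item the cylinder of every word of positive mass is contained in $F_n(\alpha,w)$;
\item for $k\leq j\leq N$, the words extending any given word of length $j$ have total mass at most $2^{k+1}3^{-sj}$.
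\end{enumerate}
\end{df}

Theorem~\ref{thm:pointwise} alone does not supply such measures, because its error term is too large at the scales $j=o(n)$. The next lemma is derived from Theorem~\ref{thm:entropy} in Section~\ref{subsec:proofadmissible}.

\begin{lem}\label{lem:admissible}
For every $k\geq 1$, the $\chi$-measure of the set of points $\alpha$ for which $n$ is $k$-admissible tends to one as $n\to\infty$.
\end{lem}

By Fatou's lemma, almost every $\alpha$ has infinitely many $k$-admissible integers, for every $k$ and all rational $w$ and $s$ as above. We fix such an $\alpha$, such a pair $(w,s)$, and a real $t\in(0,s)$. We build a probability measure $m$ on $K$ such that
\begin{equation}\label{eq:frostman}
m(K_\omega)\leq 3^{-tj}\qquad\text{for every $j\geq 0$ and every word $\omega$ of length $j$}.
\end{equation}

Start with $n_0=N_0=0$, and suppose that masses obeying~\eqref{eq:frostman} have been assigned to the words of length at most $N_{i-1}$. Choose $k>N_{i-1}$ so large that $2^{N_{i-1}+1}\leq 3^{(s-t)k}$. Split the masses equally down to length $k$. This preserves~\eqref{eq:frostman}, as $t<\kappa$, and each word of length $k$ receives a mass at most $2^{N_{i-1}-k}$. Next, choose a $k$-admissible integer $n_i>n_{i-1}$, let $N_i$ be the associated value of $N$, and spread the mass of each word $\omega$ of length $k$ according to $\nu_\omega$. A word of length $j\in[k,N_i]$ then has mass at most
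\[
2^{N_{i-1}-k}\cdot 2^{k+1}3^{-sj}\leq 3^{-tj}.
\]

The resulting measure $m$ is carried by the intersection of the sets $F_{n_i}(\alpha,w)$. By~\eqref{eq:frostman} and the mass distribution principle~\cite[Chapter~4]{Falconer}, this intersection has dimension at least $t$. Apart from the countably many points $\xi$ such that $\xi-\alpha$ is rational, it is contained in $E(\alpha,w)$. Thus, $\Hdim E(\alpha,w)\geq D(w)$. If $v$ is any real with $D(v)>0$, we let $w$ decrease to $v$ through the rationals and get $\Hdim E(\alpha,v)\geq D(v)$.

It remains to treat the endpoint. For rational $w\in(0,\kappa/(1-\kappa))$, admissibility shows that every cylinder meets $F_n(\alpha,w)$ for infinitely many $n$. The points $\xi\in K$ such that $\|b^n(\xi-\alpha)\|<2b^{-wn}$ infinitely often thus form a dense $G_\delta$ subset of $K$. We intersect these sets over $w$ and remove the points such that $\xi-\alpha$ is rational. By Baire's theorem, what remains is nonempty, and it is contained in $E(\alpha,\kappa/(1-\kappa))$. Theorem~\ref{thm:slice} follows.

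%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the exceptional angles}\label{sec:sum}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We now establish Theorem~\ref{thm:sum}. Let $\sigma$ denote the announced dimension. Since $\Vcal_b(0)=\T$, we may assume that $v>0$.

\subsection{The upper bound}

Let $0<w<v$. If $z\in\Vcal_b(v)+K$, then $b^nz$ lies within $b^{-wn}$ of $b^nK$ for infinitely many $n$. By~\eqref{eq:values}, this neighborhood of $b^nK$ is covered by $O((c^nb^{wn})^\kappa)$ arcs of length $b^{-wn}$. Its preimage under multiplication by $b^n$ is then covered by $O(b^{(1-\gamma\kappa+\kappa(w+1))n})$ arcs of length $b^{-(w+1)n}$. The dimension is thus at most $\kappa+(1-\gamma\kappa)/(w+1)$, and we let $w$ tend to $v$.

\subsection{The lower bound}

Choose positive integers $n_i$ and $m_i=\lceil(v+1)n_i\rceil$ such that $m_{i-1}<n_i$ and $m_{i-1}=o(n_i)$. Let $Y=\sum_jY_jb^{-j}$ be independent of $X$, where the digits $Y_j$ vanish for $j\in\bigcup_i(n_i,m_i]$, and are otherwise independent and uniform on $\{0,\ldots,b-1\}$. Almost surely, $Y$ is irrational and therefore lies in $\Vcal_b(v)$.

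Let $\alpha$ satisfy the conclusion of Theorem~\ref{thm:pointwise}, let $y$ be a possible value of $Y$, and put $z=\alpha+y$. We shall prove that
\begin{equation}\label{eq:localdim}
\prob(\|X+Y-z\|\leq b^{-j})\leq b^{-\sigma j+o(j)}\qquad\text{as}\quad j\to\infty.
\end{equation}
The law of $X+Y$ then has lower local dimension at least $\sigma$ almost everywhere. As it is carried by $\Vcal_b(v)+K$, the mass distribution principle completes the proof.

Given $i$, write $Y=Y'+Y''$, where $Y'=\sum_{j\leq n_i}Y_jb^{-j}$ and $0\leq Y''\leq b^{-m_i}$. For $n_i\leq j\leq m_i$, let $B_j$ be the event $\|X+Y'-z\|\leq 2b^{-j}$. On this event,
\[
\|b^{n_i}(X-\alpha)\|\leq 2b^{n_i-j}+\|b^{n_i}y\|\leq 3b^{n_i-j}.
\]
Moreover, once $X$ is known, $B_j$ leaves $O(1)$ possible values for $Y'$, each having probability at most $b^{m_{i-1}-n_i}$. Theorem~\ref{thm:pointwise}, applied with $r=\min\{1,3b^{n_i-j}\}$, now gives
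\begin{equation}\label{eq:Bj}
\prob(B_j)\leq b^{o(j)}\max\{b^{-j},b^{-\kappa j-(1-\gamma\kappa)n_i}\}\leq b^{-\sigma j+o(j)},
\end{equation}
because $n_i\geq(j-1)/(v+1)$. The event in~\eqref{eq:localdim} is contained in $B_j$, so~\eqref{eq:localdim} holds for these values of $j$.

If $m_i<j<n_{i+1}$, the event in~\eqref{eq:localdim} is contained in $B_{m_i}$. Given $X$ and $Y'$, it also confines $Y''$ to an arc of length $2b^{-j}$, which has probability $O(b^{m_i-j})$. Since $\sigma\leq 1$, the bound~\eqref{eq:localdim} again follows from~\eqref{eq:Bj}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and further problems}\label{sec:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The unrotated Cantor set}

Entropy describes the typical blocks of digits. It gives no information on one prescribed block, such as the block of zeros, and this is why our method does not reach the angle $\alpha=0$. Note also that the conjecture has to be amended when three divides $b$. In that case, $\Vcal_b(v)$ contains $\Vcal_3((v+1)/\gamma-1)$, so that its intersection with $K$ has dimension at least $\gamma\kappa/(v+1)$ by~\cite{LSV}. See~\cite{LLW} for related results on bases with common prime factors.

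\begin{pb}
Does the conclusion of Theorem~\ref{thm:slice} hold for $\alpha=0$?
\end{pb}

Even for typical angles, we obtain dimension zero where the conjecture predicts the empty set.

\begin{pb}
Let $b$ be coprime to three. For $\chi$-almost every $\alpha$, is $v_b$ at most $\kappa/(1-\kappa)$ everywhere on $\alpha+K$?
\end{pb}

\subsection{The role of arithmetic}

In Theorem~\ref{thm:entropy}, the power $b^n$ cannot be replaced by an arbitrary integer coprime to three. Indeed, modulo one and up to $O(3^{-\ell})$, the number $(3^\ell-1)X$ equals $\sum_{j\leq\ell}(X_{j+\ell}-X_j)3^{-j}$. Hence $H_\ell((3^\ell-1)X)\leq 3\kappa\ell/2+O(1)$, whereas the formula would predict $\ell+o(\ell)$, and $3\kappa/2<1$. The Subspace Theorem rules out such behavior for powers of $b$, but it makes our error terms ineffective.

\begin{pb}
Find an explicit error term in Theorem~\ref{thm:entropy}.
\end{pb}

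%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm:entropy}}\label{subsec:proofentropy}

We begin with a separation property of the progressions that occur in Theorem~\ref{thm:comparison}. The notation is that of~\eqref{eq:param}.

\begin{lem}\label{lem:separation}
Let $J\geq 2$ and $C\geq 1$ be fixed, and let $L$ be sufficiently large in terms of $b$, $J$ and $C$. Suppose that $JL\leq N-an$ and $N\leq CL$. Let $u=\sum_{j=0}^{J-1}u_j3^{jL}$, where the $u_j$ are integers with $|u_j|\leq 3^{L-L/J}$, exactly $d\geq 1$ of which are nonzero. Then
\[
\|u\theta\|\geq\min\{3^{-dL},3^{-\ell-L/J}\}.
\]
\end{lem}

\begin{proof}
Assume that there is a sequence of counterexamples with $L\to\infty$. We may suppose that the set $S=\{j \:|\: u_j\neq 0\}$ is the same for all of them. Observe that, for any fixed integers $(e_j)_{j\in S}$, not all zero,
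\begin{equation}\label{eq:dominant}
\sum_{j\in S}e_ju_j3^{jL}\neq 0\qquad\text{for large $L$}.
\end{equation}
Indeed, if $j$ is the largest index with $e_j\neq 0$, then the corresponding term has modulus at least $3^{jL}$, and the others are $O(3^{jL-L/J})$. In particular, $0<|u|<3^{JL}\leq 3^{N-an}$ for large $L$. As $c$ is coprime to three, $u\theta=uc^n3^{-(N-an)}$ is not an integer.

Let $q$ be an integer nearest to $u\theta$. Consider the vector $\mathbf{x}\in\Z^{d+1}$ with coordinates
\[
x_*=q3^N\qquad\text{and}\qquad x_j=u_j3^{jL}b^n\quad(j\in S).
\]
It satisfies $|\mathbf{x}|\leq 3^{2N+2}\leq 3^{3CL}$, and
\begin{equation}\label{eq:smallform}
\Bigl|\sum_{j\in S}x_j-x_*\Bigr|=3^N\|u\theta\|\neq 0.
\end{equation}
Let $\Pcal$ consist of $\infty$ and the prime factors of $3b$. At infinity, we take the linear forms $\sum_jx_j-x_*$ and $x_j$, $j\in S$. At each prime, we take the $d+1$ coordinates. We have
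\[
\prod_{p\in\Pcal}|x_j|_p\leq|u_j|\qquad\text{and}\qquad\prod_{p\in\Pcal\setminus\{\infty\}}|x_*|_p\leq 3^{-N}.
\]
Since $\|u\theta\|<3^{-dL}$, the double product in the Subspace Theorem is at most
\[
\|u\theta\|\prod_{j\in S}|u_j|\leq 3^{-L/J}\leq|\mathbf{x}|^{-1/(3CJ)}.
\]
Along a subsequence, we thus have $e_*x_*+\sum_je_jx_j=0$ for fixed integers $e_*$ and $e_j$, not all zero. By~\eqref{eq:dominant}, $e_*\neq 0$. Then
\[
e_*\Bigl(\sum_{j\in S}x_j-x_*\Bigr)=\sum_{j\in S}(e_*+e_j)x_j
\]
is a multiple of $b^n$, and it is nonzero by~\eqref{eq:smallform}. We get $\|u\theta\|\geq\theta/|e_*|\geq 3^{-\ell}/|e_*|$. For large $L$, this contradicts $\|u\theta\|<3^{-\ell-L/J}$.
\end{proof}

We turn to the theorem. Put $M=N-k$. By~\eqref{eq:decomp}, the conditional entropy to be estimated equals $H_\ell(\theta A_M)+O(1)$. Clearly, $H_\ell(\theta A_M)\leq\min\{\ell,\kappa M\}$. It is therefore enough to show that, for each fixed $J\geq 2$ and all large $N$,
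\begin{equation}\label{eq:goal}
H_\ell(\theta A_M)\geq\min\{\ell,\kappa M\}-\frac{5N}{\sqrt{J}}-O(J).
\end{equation}
This is trivial if $M\leq N/J$. Otherwise, let $L=\lfloor M/J\rfloor$. Then $JL\leq N-an$, and $N\leq 2J^2L$ for large $N$, so Lemma~\ref{lem:separation} is available. Conditioning on the $M-JL$ leading digits of $A_M$, we have $H_\ell(\theta A_M)\geq H_\ell(\theta A_{JL})-O(1)$.

Let $\Gamma=3^{-N}\Z/\Z$, a group that contains $\theta$, and let $Y$ be uniform on $\Gamma\cap[0,3^{-\ell})$. If $W$ is a random element of $\Gamma$ independent of $Y$, then
\[
H(Y+W)=H_\ell(W)+N-\ell+O(1).
\]
In fact, $Y+W$ determines $[W]_\ell$ up to two possibilities, while the conditional entropy of $Y+W$ given $[W]_\ell$ is at least $H(Y)=N-\ell$ and at most $N-\ell+\log 2$. Theorem~\ref{thm:comparison} thus yields
\begin{equation}\label{eq:compared}
H_\ell(\theta A_M)\geq\sum_S\pi(S)\,H_\ell(\theta U_S)-O(J).
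\end{equation}

Given $S$, select $d=\min\{\#S,\lfloor\ell/L\rfloor\}$ of its elements, and put $L'=\lfloor L-L/J\rfloor$. Condition on all the ternary digits of the variables $U_j$, except for the $L'$ lowest digits of the selected ones. Then $U_S$ is uniform on a set of $3^{dL'}$ integers. Lemma~\ref{lem:separation} applies to the difference of any two of them, and $dL\leq\ell$. Their products with $\theta$ are therefore $3^{-\ell-L/J}$-separated in $\T$, and an arc of length $3^{-\ell}$ contains at most $2\cdot 3^{L/J}$ of these products. It follows that
\[
H_\ell(\theta U_S)\geq dL'-\frac{L}{J}-1\geq\min\{\ell,L\,\#S\}-3L-J-1.
\]
Under $\pi$, the cardinality $\#S$ is binomial, so $\sum_S\pi(S)\,|\#S-\kappa J|\leq\sqrt{J}$. Inserting these bounds into~\eqref{eq:compared}, and using $L\leq N/J$ and $JL>M-J$, we obtain~\eqref{eq:goal}.

\subsection{Proof of Theorem~\ref{thm:pointwise}}\label{subsec:proofpointwise}

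Put $P_{n,\ell}(\alpha)=\prob(\|b^n(X-\alpha)\|\leq 3^{-\ell})$. By monotonicity in $r$, it suffices to prove that $P_{n,\ell}(\alpha)=3^{-h+o(N)}$ for almost every $\alpha$. Each value of $N$ arises from $O(N)$ pairs $(n,\ell)$. In view of the Borel--Cantelli lemma, we only need to show that, for each $\eps>0$, the two sets
\[
B^-=\{\alpha\in K \:|\: P_{n,\ell}(\alpha)<3^{-h-\eps N}\},\qquad B^+=\{\alpha\in K \:|\: P_{n,\ell}(\alpha)>3^{-h+\eps N}\}
\]
have $\chi$-measure exponentially small in $N$. Since $P_{n,\ell}(\alpha)\geq\prob([b^nX]_\ell=[b^n\alpha]_\ell)$, the bound $\chi(B^-)=O(3^{-\eps N})$ follows from~\eqref{eq:values}.

For $B^+$, we use the blowing-up argument of Ahlswede, G\'acs and K\"orner~\cite{AGK}. The closed arcs of radius $3^{-\ell}$ centered in $b^nB^+$ have mass larger than $3^{-h+\eps N}$ for the law of $b^nX$. Taking a maximal disjoint family of them, we see that $b^nB^+$ is covered by at most $3^{h-\eps N}$ arcs of radius $2\cdot 3^{-\ell}$.

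Let $\psi(t)$ be the entropy of the probability vector $(1-t,t/2,t/2)$. This function is concave, and it increases on $[0,2/3]$. Choose $\eta\in(0,2/3)$ with $\psi(\eta)\leq\eps/2$, and suppose that $\chi(B^+)>3^{-\eta^2N}$. Let $\Omega$ be the set of words of length $N$ whose cylinder meets $B^+$, and let $f$ be the Hamming distance from $(X_1,\ldots,X_N)$ to $\Omega$. Changing one digit changes $f$ by at most one, so the bounded differences inequality~\cite{McD} gives
\[
3^{-\eta^2N}<\prob(f=0)\leq\exp\bigl(-2(\esp f)^2/N\bigr).
\]
Hence $\esp f\leq\eta N$.

Let $\Delta\in\{-2,0,2\}^N$ be the difference between $(X_1,\ldots,X_N)$ and a nearest word in $\Omega$, chosen by a fixed rule. It has $f$ nonzero coordinates. By subadditivity of entropy and concavity,
\[
H(\Delta)\leq\sum_{j=1}^N\psi(\prob(\Delta_j\neq 0))\leq N\psi(\eta)\leq\frac{\eps N}{2}.
\]
The point $X-\sum_j\Delta_j3^{-j}$ is within $3^{-N}$ of $B^+$. Thus, given $\Delta$, the point $b^nX$ is within $\theta<3^{1-\ell}$ of a fixed translate of $b^nB^+$. We conclude that
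\[
H_\ell(b^nX)\leq H(\Delta)+H_\ell(b^nX \:|\: \Delta)\leq h-\frac{\eps N}{2}+O(1).
\]
For large $N$, this contradicts Theorem~\ref{thm:entropy}. So $\chi(B^+)\leq 3^{-\eta^2N}$, as required.

\subsection{Proof of Lemma~\ref{lem:admissible}}\label{subsec:proofadmissible}

We keep the notation of Section~\ref{subsec:lower}. We have $3^{-\ell}+\theta\leq 4\cdot 3^{-\ell}\leq b^{-wn}$ and, as $n\to\infty$,
\[
\frac{\ell}{N}\to\frac{w}{w+1}\qquad\text{and}\qquad\frac{an}{N}\to\frac{\gamma}{w+1}.
\]

Suppose first that $s<\gamma\kappa/(w+1)$. For large $n$, we have $an\geq k$ and $\kappa an\geq sN$. Let $\nu_\omega$ be uniform on the words of length $N$ that extend $\omega$ and agree with $\alpha$ in positions $an+1,\ldots,N$. By~\eqref{eq:decomp}, the points $\xi$ of their cylinders satisfy $\|b^n(\xi-\alpha)\|\leq\theta$. The extensions of a word of length $j\in[k,N]$ have mass at most $2^{k-\min\{j,an\}}\leq 2^k3^{-sj}$. Thus, $n$ is $k$-admissible for every $\alpha\in K$.

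From now on, $\gamma\kappa/(w+1)\leq s<\kappa-w/(w+1)$. Choose positive reals $\tau$ and $\delta$ with
\[
s<\kappa\tau<\kappa\tau+\delta<\kappa-\frac{w}{w+1}.
\]
In particular, $\tau<1$. Then choose $\eps>0$ so small that
\begin{equation}\label{eq:epschoice}
(\kappa-\eps)\tau\geq s\qquad\text{and}\qquad 1-\eps-(1-2^{-k})3^{\eps k}\geq 2^{-k-1}.
\end{equation}
Put $T=\lceil\tau N\rceil$, $R=\lfloor\delta N\rfloor$ and $Z=[b^nX]_{\ell+R}$.

\subsubsection*{Step 1: the block $Z$ says little about the first digits of $X$}
For large $n$, we have $an\leq T\leq N$ and $\kappa(N-T)\geq\ell+R$. We apply Theorem~\ref{thm:entropy} with $\ell+R$ in place of $\ell$, and hence $N+R$ in place of $N$. It gives $H(Z \:|\: X_1,\ldots,X_{T+R})=\ell+R+o(N)$. As $H(Z)\leq\ell+R$, the chain rule yields
\begin{equation}\label{eq:info}
\sum_{j=1}^{T+R}\bigl(\kappa-H(X_j \:|\: X_1,\ldots,X_{j-1},Z)\bigr)=I(X_1,\ldots,X_{T+R};Z)=o(N).
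\end{equation}
Let $p_j$ be the conditional probability, given $X_1,\ldots,X_{j-1}$ and $Z$, of the value actually taken by $X_j$. Put $d_j=|2p_j-1|$, so that $2p_j\leq 1+d_j\leq 3^{d_j}$. By Pinsker's inequality, the $j$-th term of the sum in~\eqref{eq:info} is at least $\esp[d_j^2]/(2\ln 3)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:sumd}
\esp[d_1+\ldots+d_{T+R}]=o(N).
\end{equation}

\subsubsection*{Step 2: choice of a starting position}
For $0\leq i<R$, let $G_i$ be the event that
\[
d_{i+1}+\ldots+d_{i+j}\leq\eps j\qquad\text{for all}\quad 1\leq j\leq T.
\]
We bound the number of indices $i$ for which $G_i$ fails by the usual covering argument for maximal inequalities. Take the least such $i$, together with a length $j$ that violates the inequality. Then take the least such index that is at least $i+j$, and continue. The intervals $[i,i+j)$ so obtained are disjoint and cover all the failing indices. Their total length is at most $(d_1+\ldots+d_{T+R})/\eps$. By~\eqref{eq:sumd}, the expected number of failing indices is $o(R)$. We may therefore fix a deterministic index $i=i(n)<R$ such that $\prob(G_i)\to 1$.

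\subsubsection*{Step 3: construction of the measures}
Consider the finite partition of the probability space generated by $X_1,\ldots,X_i$ and $Z$. Call an atom $Q$ of positive probability \emph{good} if $\prob(G_i \:|\: Q)\geq 1-\eps$. By Markov's inequality, the good atoms have total probability $1-o(1)$.

The point $X^*=\sum_{j\geq 1}X_{i+j}3^{-j}$ has law $\chi$, and it equals $3^iX$ in $\T$. So $[b^nX^*]_\ell$ consists of the ternary digits of $b^nX$ in positions $i+1,\ldots,i+\ell$, and is constant on each atom. Hence, for all $\alpha$ in a set of $\chi$-measure $1-o(1)$, there is a good atom $Q$ on which $[b^nX^*]_\ell=[b^n\alpha]_\ell$. We show that $n$ is $k$-admissible for such an $\alpha$.

For a word $\omega$ of length $j$, let $C_\omega$ be the event $(X_{i+1},\ldots,X_{i+j})=\omega$, and put
\[
\nu(\omega)=\prob(C_\omega\cap G_i \:|\: Q).
\]
The variables $p_{i+1},\ldots,p_{i+j}$ are constant on $C_\omega\cap Q$, and their product is $\prob(C_\omega \:|\: Q)$. If $j\leq T$ and $\nu(\omega)>0$, the definition of $G_i$ therefore implies that
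\begin{equation}\label{eq:numass}
\nu(\omega)\leq 2^{-j}3^{\eps j}=3^{-(\kappa-\eps)j}\leq 3^{-sj}.
\end{equation}
If $T<j\leq N$, we apply this to the prefix of length $T$ and use~\eqref{eq:epschoice} to get
\[
\nu(\omega)\leq 3^{-(\kappa-\eps)T}\leq 3^{-sN}\leq 3^{-sj}.
\]
For large $n$, we have $k\leq T$. The $2^k$ words of length $k$ have total mass at least $1-\eps$. By~\eqref{eq:numass} and~\eqref{eq:epschoice}, each of them has mass at least $2^{-k-1}$. For such a word $\omega$, let $\nu_\omega$ be the normalized restriction of $\nu$ to the extensions of $\omega$ of length $N$. The second condition of admissibility is then satisfied.

Finally, if a word of length $N$ has positive mass, its cylinder contains a point $\xi'$ with $[b^n\xi']_\ell=[b^n\alpha]_\ell$. Every point $\xi$ of this cylinder is within $3^{-N}$ of $\xi'$, so that $\|b^n(\xi-\alpha)\|\leq\theta+3^{-\ell}\leq b^{-wn}$. This is the first condition, and the lemma is proved.

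%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An entropy inequality for Cantor integers}\label{sec:comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem~\ref{thm:comparison} by means of three lemmas. The first one is a special case of the strong data processing inequality for the coloring channel, due to Gu and Polyanskiy~\cite{GP}. We include a proof for completeness.

\begin{lem}\label{lem:digit}
Let $Z$ be a random element of $\Z/3\Z$, and let $\epsilon$ be uniform on $\{0,2\}$ and independent of $Z$. Then
\[
H(Z+\epsilon)\geq\kappa+(1-\kappa)H(Z).
\]
\end{lem}

\begin{proof}
If $Z$ has law $(p_0,p_1,p_2)$, then $Z+\epsilon$ takes its three values with probabilities $(1-p_i)/2$. The inequality is thus equivalent to $\ph(p_0)+\ph(p_1)+\ph(p_2)\geq 0$, where
\[
\ph(p)=\lambda p\ln p-(1-p)\ln(1-p)\qquad\text{and}\qquad\lambda=2(1-\kappa)\in(1/2,1).
\]
We have $\ph''(p)=\lambda/p-1/(1-p)$. So $\ph$ is strictly convex on $[0,p_*]$ and strictly concave on $[p_*,1]$, where $p_*=\lambda/(1+\lambda)$. Consider a probability vector at which the sum is minimal. At most one of its coordinates exceeds $p_*$, since otherwise moving two of them apart would decrease the sum. Two coordinates therefore lie in $[0,p_*]$, and they are equal by strict convexity.

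It remains to check that $\Phi(t)=2\ph(t)+\ph(1-2t)$ is nonnegative on $[0,1/2]$. Direct computation gives $\Phi(0)=\Phi(1/3)=\Phi'(1/3)=0$ and
\[
\Phi''(t)=\frac{2\bigl((2-\lambda)t-(1-\lambda)\bigr)}{t(1-t)(1-2t)}.
\]
Put $t_*=(1-\lambda)/(2-\lambda)$, which is less than $1/3$ because $\lambda>1/2$. On $[t_*,1/2]$, the function $\Phi$ is convex with a double zero at $1/3$, hence nonnegative. On $[0,t_*]$, it is concave and nonnegative at both endpoints, hence nonnegative as well.
\end{proof}

The next lemma shows that the carries cause no loss.

\begin{lem}\label{lem:block}
Let $Z$ be a random element of $\Z/3^L\Z$, independent of $A_L$. Then
\[
H(Z+A_L)\geq\kappa L+(1-\kappa)H(Z).
\]
\end{lem}

\begin{proof}
Let $Z_k$, $\epsilon_k$ and $W_k$ be the coefficients of $3^k$ in the ternary expansions of $Z$, $A_L$ and $Z+A_L$. Let $\Fcal_k$ be the $\sigma$-algebra generated by the $Z_i$ and $\epsilon_i$ with $i<k$. It determines $W_0,\ldots,W_{k-1}$, as well as the carry into position $k$. Applying Lemma~\ref{lem:digit} conditionally on $\Fcal_k$, we get
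\[
H(W_k \:|\: W_0,\ldots,W_{k-1})\geq H(Z_k+\epsilon_k\bmod 3 \:|\: \Fcal_k)\geq\kappa+(1-\kappa)H(Z_k \:|\: \Fcal_k).
\]
By independence, $H(Z_k \:|\: \Fcal_k)=H(Z_k \:|\: Z_0,\ldots,Z_{k-1})$. Summing over $0\leq k<L$ gives the result.
\end{proof}

We now put this inequality in a form that makes sense in any finite abelian group.

\begin{lem}\label{lem:replace}
Let $\Gamma$ be a finite abelian group and let $g\in\Gamma$. Let $U$ be uniform on $\{0,\ldots,3^L-1\}$, and let $Y$ be a random element of $\Gamma$, independent of $A_L$ and of $U$. Then
\begin{equation}\label{eq:replace}
H(Y+A_Lg)\geq\kappa H(Y+Ug)+(1-\kappa)H(Y)-2.
\end{equation}
\end{lem}

\begin{proof}
We first prove~\eqref{eq:replace} in the group $\Z$, for $g=1$ and for $Y$ taking finitely many values. Write $Y=3^LY'+Z$ with $0\leq Z<3^L$. Since $0\leq A_L<3^L$, the sum $Y+A_L$ determines $Y'$ up to two possibilities. Applying Lemma~\ref{lem:block} conditionally on $Y'$, we obtain
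\begin{align*}
H(Y+A_L)&\geq H(Y')+H(Z+A_L\bmod 3^L \:|\: Y')-1\\
&\geq H(Y')+\kappa L+(1-\kappa)H(Z \:|\: Y')-1\\
&=\kappa\bigl(H(Y')+L\bigr)+(1-\kappa)H(Y)-1.
\end{align*}
Given $Y'$, the sum $Y+U$ takes fewer than $2\cdot 3^L$ values. So $H(Y+U)\leq H(Y')+L+1$, and~\eqref{eq:replace} follows in this case.

Now let $\Gamma$ be finite. The three variables in~\eqref{eq:replace} have the same class modulo the subgroup generated by $g$. After conditioning on this class, we may assume that $\Gamma=\Z/q\Z$ and $g=1$. Represent $Y$ by an integer in $[0,q)$, and put $\widetilde Y=Y+qV$, where $V$ is uniform on $\{0,\ldots,T-1\}$ and independent of everything else. Let $B$ be one of the variables $A_L$, $U$ and $0$. Given the residue of $\widetilde Y+B$ modulo $q$, the quotient $V+\lfloor(Y+B)/q\rfloor$ has entropy between $\log T$ and $\log(T+3^L)$. Hence,
\[
H(\widetilde Y+B)-\log T\to H(Y+B\bmod q)\qquad\text{as}\quad T\to\infty.
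\]
It suffices to apply the first case to $\widetilde Y$, subtract $\log T$, and pass to the limit.
\end{proof}

To deduce Theorem~\ref{thm:comparison}, write $A_{JL}=\sum_{j<J}3^{jL}A^{(j)}$, where the $A^{(j)}$ are independent copies of $A_L$, taken independent of $Y$ and of the $U_j$. For $0\leq i\leq J$, put
\[
\Sigma_i=\sum_{S\subseteq\{0,\ldots,i-1\}}\kappa^{\#S}(1-\kappa)^{i-\#S}\,H\Bigl(Y+U_S\,g+\sum_{i\leq j<J}3^{jL}A^{(j)}g\Bigr).
\]
For $i<J$, we apply Lemma~\ref{lem:replace} to each term of $\Sigma_i$, with $3^{iL}g$ in place of $g$, with $A^{(i)}$ in place of $A_L$, and with the sum of all the other variables in place of $Y$. This gives $\Sigma_i\geq\Sigma_{i+1}-2$. Therefore $\Sigma_0\geq\Sigma_J-2J$, which is the statement of Theorem~\ref{thm:comparison}.

\begin{thebibliography}{99}

\bibitem{AGK} R.~Ahlswede, P.~G\'acs and J.~K\"orner, \emph{Bounds on conditional probabilities with applications in multi-user communication}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{34} (1976), 157--177.

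\bibitem{ACY} D.~Allen, S.~Chow and H.~Yu, \emph{Dyadic approximation in the middle-third Cantor set}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem{BHZ} T.~B\'enard, W.~He and H.~Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. (2026).

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BCZ} Y.~Bugeaud, P.~Corvaja and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem{BD} Y.~Bugeaud and A.~Durand, \emph{Metric Diophantine approximation on the middle-third Cantor set}, J. Eur. Math. Soc. \textbf{18} (2016), 1233--1272. Statements are numbered as in the 2013 arXiv version.

\bibitem{CY} S.~Chow and H.~Yu, \emph{On a conjecture of Velani}, arXiv:2610.28839.

\bibitem{Falconer} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

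\bibitem{GP} Y.~Gu and Y.~Polyanskiy, \emph{Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems}, Comm. Math. Phys. \textbf{404} (2023); arXiv:2005.05444.

\bibitem{HSS} J.~H\k{a}z\l{}a, A.~Samorodnitsky and O.~Sberlo, \emph{On codes decoding a constant fraction of errors on the BSC}, Proc. 53rd ACM Symposium on Theory of Computing, 2021.

\bibitem{HL} Y.~He and L.~Liao, \emph{Hausdorff dimension of $\tau$-approximable points on self-similar sets in $\R^d$}, arXiv:2608.15686.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{LSV} J.~Levesley, C.~Salp and S.~Velani, \emph{On a problem of K.~Mahler: Diophantine approximation and Cantor sets}, Math. Ann. \textbf{338} (2007), 97--118.

\bibitem{LLW} B.~Li, R.~Li and Y.~Wu, \emph{Zero-full law for well approximable sets in missing digit sets}, Math. Proc. Cambridge Philos. Soc. (2025).

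\bibitem{Mahler} K.~Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. \textbf{29} (1984), 101--108.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{Oberlin} D.~Oberlin, \emph{Lower bounds for dimensions of sums of sets}, arXiv:0808.1873.

\bibitem{OO} D.~Oberlin and R.~Oberlin, \emph{Dimensions of sums with self-similar sets}, arXiv:1506.06938.

\bibitem{PS} Y.~Peres and P.~Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, \emph{Strong data-processing inequalities for channels and Bayesian networks}, Convexity and concentration, Springer, 2017; arXiv:1508.06025.

\bibitem{Sam} A.~Samorodnitsky, \emph{On the entropy of a noisy function}, IEEE Trans. Inform. Theory \textbf{62} (2016), 5446--5464.

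\bibitem{Schl} H.~P.~Schlickewei, \emph{The $\mathfrak{p}$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. (Basel) \textbf{29} (1977), 267--270.

\bibitem{Shmerkin} P.~Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{Wu} M.~Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) \textbf{189} (2019), 707--751.

\end{thebibliography}

\end{document}
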